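# A short proof of the Conlon–Rochon theorem on Calabi–Yau smoothings of products of cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conlon and Rochon constructed complete Calabi–Yau metrics of maximal volume growth on smoothings of products of Calabi–Yau cones. We give a short proof of their theorem, which does not need their numerical restrictions. The metric is a limit of solutions of Dirichlet problems. The estimates come from one explicit barrier, one blow-up argument, and a maximum principle for the gradient of the potential.

## 1. Introduction

### The theorem

We call a variety *smooth* if the differentials of its defining equations are independent along it. It then has a residue form $\Omega$, whose wedge product with these differentials is the standard holomorphic volume form of the ambient space.

For $q=1,\dots,N$, let $V_q=\mathbb C^{m_q+n_q}$, with $m_q\ge2$, carry dilations $t\cdot x_q=(t^{w_{q,j}}x_{q,j})_j$ with real weights $w_{q,j}>0$. Homogeneity always refers to these dilations. Let $P_q=(P_{q,1},\dots,P_{q,n_q})$ be homogeneous polynomials of degrees $d=d_{q,1}\le\dots\le d_{q,n_q}$, where $d>1$ is independent of $q$.

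Assume that $W_q=\{P_q=0\}$ is smooth away from $0$ and carries a Calabi–Yau cone metric $\frac i2\partial\bar\partial r_q^2$, with the given dilations, whose volume form is a constant multiple of $\Omega\wedge\bar\Omega$. Comparing degrees gives

$$\sum_j w_{q,j}-\sum_i d_{q,i}=m_q. \tag{1}$$

By Serre's criterion $W_q$ is normal, so its link is connected.

Let $Q_{q,i}(z)$ be polynomials of a common degree $\ell<d$, and put $\nu=\ell/d$. If $\ell\ge1$, let $V_0=\mathbb C$, with coordinate $z$ of weight one. If $\ell=0$, let $V_0=\{0\}$, and set $z=0$ and omit $dz$ everywhere below. In $V=V_0\times\dots\times V_N$ consider

$$\mathcal C=V_0\times W_1\times\dots\times W_N,\qquad X=\{P_{q,i}(x_q)=Q_{q,i}(z)\ \text{ for all } q,i\}.$$

Let $m$ be their common dimension. The product metric $g_{\mathcal C}$ is a cone metric, with radius given by $r^2=|z|^2+\sum r_q^2$. We assume:

* **(A1)** For every $I\subset\{1,\dots,N\}$, the equations with $q\in I$ define a smooth variety $X_I\subset V_0\times\prod_{q\in I}V_q$. In particular, $X$ is smooth.
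* **(A2)** If $\ell\ge1$, each variety $\{P_q=a_q\}$ is smooth. Here $a_{q,i}$ is the leading coefficient of $Q_{q,i}$ if $d_{q,i}=d$, and is $0$ otherwise.

This is the setting of Assumptions 1.1 and 1.2 of [CR], with their parameter $\epsilon$ absorbed into $Q$. In their notation, $X=C_\epsilon$ and $\mathcal C=C_0$.

**Theorem.** *Under (A1) and (A2), $X$ carries a complete Calabi–Yau metric $g$ of maximal volume growth. For any $o\in X$, the spaces $(X,s^{-2}g,o)$ converge to $(\mathcal C,g_{\mathcal C},0)$ in the pointed Gromov–Hausdorff sense as $s\to\infty$.*

### Previous results

The first cases, with $N=n_1=\ell=1$, are due to Li [Li], Conlon–Rochon [CR0] and Székelyhidi [Sz1]. Firester [F] treated complete intersections with $N=1$.

The main theorem of Conlon–Rochon [CR, Theorem 1.4] is the statement above under an additional hypothesis on $\beta=\min\{d,2m_1,\dots,2m_N\}$:

$$\beta>\frac2{1-\nu},\qquad\text{or}\qquad N=1\ \text{ and }\ 3<\beta\le\frac2{1-\nu}<2m_1+5.$$

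Either alternative forces $m_q\ge2$, so our statement contains theirs. Their proof uses weighted blow-ups of manifolds with fibered corners, heat kernel bounds, isomorphism theorems in weighted spaces, and induction on the depth of the singularities. It also gives a finer description of the metric in weighted Hölder spaces. That description is not part of their Theorem 1.4, and we do not reprove it.

Recently Liu [Liu] proved a much more general existence theorem, conjectured by Sun and Zhang, which already removes the hypothesis on $\beta$. That proof takes nearly seventy pages. It solves Monge–Ampère equations on a projective compactification and establishes uniform $\alpha$-invariant and Sobolev estimates. It then corrects the solutions from scale to scale, by pluriharmonic functions and by automorphisms of the cone.

### What is new

Our contribution is the proof. It needs no compactification, weighted linear theory, Sobolev inequality, induction on depth, or cone automorphisms. It does not use the existence of Calabi–Yau metrics on smoothings of the factors. There are three main points.

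1. One barrier, essentially $\sum_q r_q$, handles all singular strata at once. It shows that the solution of the Dirichlet problem at radius $R$ is within $O(R^{2-\delta})$ of an explicit potential, for some $\delta>0$.
2. Because of this power saving, it suffices to propagate an error $O(s^\alpha)$ with $\alpha<2$ down to smaller radii $s$. Quadratic harmonic functions, which are the source of the automorphisms in [Liu], never appear.
3. For a positive potential $v$ of a Ricci-flat metric, $|\partial v|^2/v$ obeys a maximum principle. This gives both completeness and the local estimates.

Comparing potentials across scales by means of Savin's theorem and a non-concentration estimate is an idea of Székelyhidi [Sz2] and Chiu–Székelyhidi [CS]. Liu applied it to the existence problem. We arrange it as a single blow-up leading to a Liouville theorem, in the manner of Simon [Si].

### Conventions and quoted results

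We write psh for plurisubharmonic, and $\omega_u=\frac i2\partial\bar\partial u$. For strictly psh $u$, put $\Delta_u=u^{j\bar k}\partial_j\partial_{\bar k}$ and $|\partial v|_u^2=u^{j\bar k}v_jv_{\bar k}$.

Let $\mathcal C^\circ=\{r_1,\dots,r_N>0\}$ be the regular part of $\mathcal C$. On $X$ put $\mu=\mathrm{const}\cdot\Omega\wedge\bar\Omega$, with the constant for which the same expression equals $\omega_{r^2}^m$ on $\mathcal C^\circ$. A *solution* is a smooth strictly psh function $u$ with

$$\omega_u^m=\mu .$$

Its metric is Ricci-flat and makes $\Omega$ parallel. Subtracting a pluriharmonic function from a solution gives a solution. The positive constants $C,c$ never depend on the parameters $R,s,\gamma$.

Besides the Bishop–Gromov, Lichnerowicz and Chern–Levine–Nirenberg inequalities, we use the following standard results.

* **(T1) Dirichlet problem** ([CKNS], [GL]). On a compact complex manifold with smooth boundary, let $\mu$ be a smooth positive volume form. Let $\underline u$ be smooth and strictly psh, with $\omega_{\underline u}^m\ge\mu$. Then there is a solution $u\ge\underline u$, smooth up to the boundary and equal to $\underline u$ there.
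* **(T2) Interior estimates.** Let $D'\Subset D$ be coordinate balls.
  (a) Fix a solution $u_0$ on $D$. Every solution $u$ with $\sup_D|u-u_0|$ small enough satisfies $\|u-u_0\|_{C^k(D')}\le C_k\sup_D|u-u_0|$. This is Savin's theorem [Sa] followed by Schauder estimates.
  (b) Solutions with $|u|\le C$ and $C^{-1}\le(u_{j\bar k})\le C$ on $D$ are bounded in every $C^k(D')$ (Evans–Krylov; see [B]).
* **(T3) Gradient estimate** [CY]. If $h$ is harmonic on a relatively compact geodesic ball of radius $t$ with $\mathrm{Ric}\ge0$, then $|\nabla h|\le Ct^{-1}\sup|h|$ at the center. The constant depends only on the dimension.
* **(T4) Segment inequality** [CC, Theorem 2.11]. In a complete manifold with $\mathrm{Ric}\ge0$, let $D_1,D_2$ lie in a ball of radius $L$, and let $S$ be measurable. Write $[x,y]$ for the minimal geodesic from $x$ to $y$, which is unique for almost every pair. Then, with a dimensional constant,
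$$\int_{D_1\times D_2}\operatorname{length}([x,y]\cap S)\le CL(\operatorname{vol}D_1+\operatorname{vol}D_2)\operatorname{vol}S .$$

## 2. A reference potential

**Lemma 1.** *There is a smooth, positive, strictly psh exhaustion function $\rho_q$ on $V_q$ which, on $\{\rho_q\ge1\}$, is homogeneous of degree one and agrees with $r_q$ along $W_q$.*

*Proof.* Suppose that $\sigma>0$ has strictly pseudoconvex level sets and satisfies $\sigma(e^\zeta\cdot x)=e^{\operatorname{Re}\zeta}\sigma(x)$ for $\zeta\in\mathbb C$. Then $i\partial\bar\partial\log\sigma$ is semipositive, with kernel the orbit direction, so $\sigma$ is strictly psh. This applies to $r_q$ on $W_q\setminus0$. It applies to the function $\sigma$ on $V_q\setminus0$ defined by $\sum_j|x_{q,j}|^2\sigma^{-2w_{q,j}}=1$, whose level sets are ellipsoids. It also applies to the analogous function $\sigma'$ on $\mathbb C^{n_q}\setminus 0$ with weights $d_{q,i}$. We set $\sigma'(0)=0$.

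Extend $r_q$ to a smooth positive homogeneous function $\tilde r$ on $V_q\setminus0$, and put

$$F=\tilde r+A\sum_i\sigma^{1-2d_{q,i}}|P_{q,i}|^2,\qquad G=\eta\sigma+A'\,\sigma'\circ P_q .$$

For large $A$, the function $F$ is strictly psh on a dilation-invariant neighborhood $U$ of $W_q\setminus0$. The function $G$ is smooth and strictly psh off $W_q$. Choose $\eta$ small and $A'$ large, so that $G<F/2$ on $W_q\setminus0$ and $G>2F$ off $U$.

Define the regularized maximum $\widetilde{\max}(F,G)=\int\max(F,tG)k(t)\,dt$, where $k$ is a smooth probability density of mean one supported in $[\frac12,2]$. This operation is smooth, convex, nondecreasing and homogeneous in $(F,G)\in(0,\infty)^2$. It returns $F$ if $F\ge2G$, and $G$ if $G\ge2F$. Hence $\hat\rho=\widetilde{\max}(F,G)$ is a smooth, strictly psh, homogeneous extension of $r_q$ to $V_q\setminus0$. Finally, on $\{\hat\rho<\frac12\}$ replace $\hat\rho$ by $\widetilde{\max}(\hat\rho,\eta'(1+|x_q|^2))$ with $\eta'$ small. ∎

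Set $\kappa=\min(1,d-1)$ and $\delta=\kappa(1-\nu)>0$, and define

$$\phi=|z|^2+\sum_q\rho_q^2,\qquad b=\sum_q\rho_q^{2-\kappa},\qquad T=\sum_q\rho_q^{-\kappa}.$$

The form $\omega_\phi$ is a product Kähler metric on $V$. We restrict these functions to $X$ and define $f$ by $\omega_\phi^m=e^f\mu$.

**Lemma 2.** *On $X$:*

*(a) $|\partial\phi|_\phi^2\le2\phi$, the function $b$ is psh, and $\Delta_\phi b\ge cT$.*

*(b) $|f|\le C$ and $|f|\le C(1+|z|)^{\nu\kappa}\,T$.*

*Proof.* (a) Since $\rho_q$ is psh, $i\partial\bar\partial\rho_q^2\ge2i\partial\rho_q\wedge\bar\partial\rho_q$. This gives the first inequality on $V$, and hence on $X$. By strict plurisubharmonicity and homogeneity,

$$i\partial\bar\partial\rho_q^{2-\kappa}\ge c\rho_q^{-\kappa}\,i\partial\bar\partial\rho_q^2\quad\text{on }V_q .$$

Every tangent space of $X$ contains the nonzero subspace $\ker dP_q\subset V_q$. Taking traces on $X$ therefore gives $\Delta_\phi\rho_q^{2-\kappa}\ge c\rho_q^{-\kappa}$.

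(b) Taking norms in the definition of $\Omega$ gives

$$e^f=\mathrm{const}\cdot\frac{\big|\bigwedge_{q,i}(dP_{q,i}-Q_{q,i}'(z)\,dz)\big|^2}{\big|dz\wedge\bigwedge_{q,j}dx_{q,j}\big|^2},$$

where the norms are those of the product metric on $V$. We rescale each factor separately. At a given point of $X$, put

$$\tau_q=\max(1,\rho_q),\qquad y_q=\tau_q^{-1}\cdot x_q,\qquad \varepsilon_{q,i}=\tau_q^{1-d_{q,i}}Q_{q,i}'(z).$$

By (1), the powers of $\tau_q$ in the numerator and denominator cancel. Thus $e^f=\Phi(y,\varepsilon)$, where $\Phi$ is the same expression evaluated at $y$, with $\varepsilon_{q,i}$ in place of $Q_{q,i}'(z)$. The function $\Phi$ is smooth. Since $\mathcal C$ is Calabi–Yau, $\Phi=1$ when $\varepsilon=0$ and each $y_q$ lies in the link of $W_q$.

Let $t_q=(1+|z|)^\nu/\rho_q$. The equation $P_{q,1}(x_q)=Q_{q,1}(z)$ gives $t_q\le C$. We also have

$$|P_q(y_q)|\le Ct_q^d,\qquad |\varepsilon_{q,i}|\le Ct_q^{d-1}(1+|z|)^{\nu-1}. \tag{2}$$

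So $(y,\varepsilon)$ stays in a bounded set, and $f\le C$.

For the lower bound, take any sequence in $X$. Pass to a subsequence along which $(y,\varepsilon)$ converges, $x_q$ converges for $q$ in some set $I$, and $\rho_q\to\infty$ for $q\notin I$. We check that the covectors $dP_{q,i}|_{y_q}-\varepsilon_{q,i}\,dz$ are independent in the limit.

* Let $q\notin I$. Then $\varepsilon_{q,i}\to0$ by (2), because $t_q$ is bounded and tends to zero wherever $z$ stays bounded. The limit of $y_q$ is a nonzero point of $\{P_q=\lambda a_q\}$, where $\lambda=\lim z^\ell\rho_q^{-d}$ (and $\lambda=0$ if $\ell=0$). This variety is $W_q$ if $\lambda=0$, and a complex dilate of the variety in (A2) otherwise. In both cases the $dP_{q,i}$ are independent at the limit point.
* If $I\ne\emptyset$, then $z$ is bounded, and we may assume that it converges. The limiting covectors with $q\in I$ are independent by the smoothness of $X_I$.

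These groups of covectors involve disjoint sets of variables. So $\Phi$ has a positive limit, which proves $f\ge-C$.

If all the $t_q$ are small, then by (2) each $y_q$ is within $Ct_q^d$ of the link, and hence $|f|\le C\sum t_q^\kappa$. If some $t_q$ is not small, the same inequality follows from $|f|\le C$. ∎

## 3. The barrier

For $s\ge1$ and $0<\gamma<1$, define the compact sets

$$B_s=X\cap\{\phi\le s^2\},\qquad B_s^\gamma=B_s\cap\{\rho_q\ge\gamma s\ \text{ for all }q\}.$$

Fix a smooth function $\chi:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[4,\infty)$, and put $\chi_s=\chi(\phi/s^2)$. By Lemma 2, on $B_{2s}$ we have

$$|f|\le Cs^{\nu\kappa}T,\qquad 0<b\le Cs^{2-\kappa},\qquad \pm\omega_{\chi_s}\le Cs^{-2}\omega_\phi . \tag{3}$$

From now on $R$ is large and $R^2$ is a regular value of $\phi|_X$. Fix $A_0$ with $A_0^me^f\ge1$ on $X$. By (T1) there is a solution $u_R$ on $B_R$ with

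$$R^2+A_0(\phi-R^2)\le u_R\le R^2 . \tag{4}$$

**Lemma 3.** *(a) $\sup_{B_R}|u_R-\phi|\le CR^{2-\delta}$.*

*(b) There is $c>0$ such that every solution $u$ on $B_{2s}$ with $M:=\sup_{B_{2s}}|u-\phi|\le cs^2$ satisfies*

$$\sup_{B_s}|u-\phi|\le\sup_{B_{2s}^\gamma}|u-\phi|+C\gamma^\kappa M+Cs^{2-\delta}.$$

*Proof.* Let $u$ be a solution, $A>0$ and $0\le\eta\le\frac12$. Let $\psi$ be a smooth function with $\pm\omega_\psi\le\eta\,\omega_\phi$. We claim that, for a fixed large $C_1$, neither of the functions

$$F_\pm=\pm(u-\phi)+Ab-\psi$$

has an interior local maximum at a point where $AT>C_1(|f|+\eta)$.

The arithmetic–geometric mean inequality gives $\Delta_\phi u\ge me^{-f/m}\ge m-f$. So at such a point $\Delta_\phi F_+\ge-|f|+cAT-m\eta>0$.

At a local maximum of $F_-$ we have $\omega_u\ge(1-\eta)(\omega_\phi+A\omega_b)$. Since $b$ is psh, taking determinants gives $e^{-f}\ge(1-\eta)^m(1+cAT)$. As $f$ is bounded, this forces $AT\le C(|f|+\eta)$. The claim follows.

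(a) Take $\psi=0$, $\eta=0$, and $A$ a large multiple of $R^{\nu\kappa}$. By (3) and the claim, $F_\pm$ attain their maxima on $\partial B_R$, where $u_R=\phi$. So $|u_R-\phi|\le A\sup_{B_R} b\le CR^{2-\delta}$.

(b) Take $\psi=M\chi_s$ and $\eta=CMs^{-2}\le\frac12$. Let $A$ be a large multiple of $s^{\nu\kappa}+Ms^{-2}(\gamma s)^\kappa$. On $B_{2s}\setminus B_{2s}^\gamma$ we have $T\ge(2\gamma s)^{-\kappa}$, so the claim applies there. Hence the maximum of $F_\pm$ over $B_{2s}$ is attained either in $B_{2s}^\gamma$ or on $\{\phi=4s^2\}$. On the latter set, $\pm(u-\phi)-\psi\le0$. The result follows because $\psi=0$ on $B_s$ and $0<Ab\le C(s^{2-\delta}+\gamma^\kappa M)$. ∎

## 4. The linearized problem

Fix $\alpha\in(2-\delta,2)$ which is not the weighted degree of a monomial on $V$.

The variety $X_s=s^{-1}\cdot X$ has equations $P_{q,i}=s^{-d_{q,i}}Q_{q,i}(sz)$. Near any point of $\mathcal C^\circ$, complete the $P_{q,i}$ to holomorphic coordinates $(\zeta_1,\dots,\zeta_m,P)$ on $V$, with $\zeta_1=z$ if $\ell\ge1$. After replacing $\zeta_m$ by a primitive of the Jacobian in that variable, we may assume that $d\zeta\wedge dP$ is the standard volume form.

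In such a chart $X_s$ is a graph over the $\zeta$-variables, of size $O(s^{\ell-d})=O(s^{-\delta})$ in every $C^k$. Its residue form is exactly $d\zeta_1\wedge\dots\wedge d\zeta_m$, as is that of $\mathcal C$. By (1), dilation pulls back the residue form of $X$ to $s^m$ times that of $X_s$.

Let $\iota_s$ be the inverse of the nearest-point projection from $X_s$ to $\mathcal C^\circ$. It is defined on any compact $K\subset\mathcal C^\circ$ once $s$ is large, and it converges smoothly to the inclusion. Put

$$\Psi_s(x)=s\cdot\iota_s(x)\in X .$$

For fixed $L$ and $\gamma$, the sets $s^{-1}\cdot B_{Ls}^\gamma$ are uniformly bounded and accumulate only on $\mathcal C^\circ$. So $B_{Ls}^\gamma\subset\Psi_s(K)$ for some compact $K$ and all large $s$.

**Lemma 4.** *Let $s\to\infty$ along a sequence, and let $u^s$ be solutions. Suppose that, for each $L$ and all large $s$, $u^s$ is defined on $B_{Ls}$ and satisfies $|u^s-\phi|\le C_Ls^\alpha$ there. Then $s^{-2}\Psi_s^*\omega_{u^s}\to\omega_{r^2}$, and a subsequence of $s^{-\alpha}(u^s-\phi)\circ\Psi_s$ converges to a harmonic function. Both limits are in $C^\infty_{\rm loc}(\mathcal C^\circ)$.*

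*Proof.* Work in a chart as above, and regard functions on $X_s$ and on $\mathcal C^\circ$ as functions of $\zeta$. Then $s^{-2}\phi(s\,\cdot)=r^2+O(s^{-\delta})$ in every $C^k$. The functions $U_s=s^{-2}u^s(s\,\cdot)$ and $r^2$ solve the same equation $\det(U_{j\bar k})=\mathrm{const}$, and they differ by $O(s^{\alpha-2})$.

By (T2a), $s^{2-\alpha}(U_s-r^2)$ is locally bounded in every $C^k$. Its subsequential limits solve the linearized equation $\Delta_{r^2}v=0$. It differs from $s^{-\alpha}(u^s-\phi)(s\,\cdot)$ by $O(s^{2-\alpha-\delta})$, which tends to zero. ∎

**Lemma 5.** *A real harmonic function $v$ on $\mathcal C^\circ$ with $|v|\le C(1+r)^\alpha$ is the real part of a polynomial of weighted degree less than $\alpha$.*

*Proof.* **Reduction to one factor.** Let $\Delta$ be the Riemannian Laplacian. We use the operator $\mathcal L=\Delta-r\partial_r$ and the measure $e^{-r^2/2}d\mathrm{vol}$, both of which split over the factors.

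On each factor, separation of variables gives an orthogonal basis of $L^2$ consisting of functions $p_k(r_q^2)\,h$. Here $h$ is a homogeneous harmonic function of degree $\lambda\ge0$, and $p_k$ is a rescaled Laguerre polynomial of degree $k$. This function is an eigenfunction of $-\mathcal L$ with eigenvalue $\lambda+2k$. Products of such functions form an orthogonal basis on $\mathcal C$.

Let $\theta$ be such a product, with $\mathcal L\theta=-\Lambda\theta$. Put $v_t(x)=v(t\cdot x)$ and $J(t)=\langle v_t,\theta\rangle$. Since $v_t$ is harmonic,

$$tJ'(t)=\langle r\partial_rv_t,\theta\rangle=-\langle\mathcal Lv_t,\theta\rangle=-\langle v_t,\mathcal L\theta\rangle=\Lambda J(t).$$

To justify the integration by parts, work on $\{\min_{q\ge1} r_q\ge\eta\}$ and let $\eta\to0$. Up to polynomial factors in $r$, the functions $v_t$ and $\theta$ are bounded there and their gradients are $O(\eta^{-1})$; for $v_t$ this is (T3). The boundary has weighted area $O(\eta^3)$ because $m_q\ge2$. So the boundary terms tend to zero.

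Thus $J(t)=t^\Lambda J(1)$. Since $J(t)=O(t^\alpha)$ as $t\to\infty$, the function $v$ is a finite combination of those $\theta$ with $\Lambda\le\alpha<2$. In such a $\theta$ every $k$ is zero. Lichnerowicz's inequality on the links gives $\lambda\ge1$ for nonconstant $h$, and this also holds on $\mathbb C$. So $\theta$ is a homogeneous harmonic function $h$, of degree $\lambda\le\alpha$, on a single factor.

**One factor.** The case of $\mathbb C$ is clear. On $W_q$ such functions are known to be pluriharmonic ([CH, Corollary 3.6], [HS, Theorem 2.14]). We include a short argument, writing $r=r_q$.

Let $\xi$ be the $(1,0)$-part of $r\partial_r$. The Reeb field $i(\xi-\bar\xi)$ is Killing, so we may take $h$ to be a complex eigenfunction of it. Then $\bar\xi h=\tau h$ and $\xi h=(\lambda-\tau)h$ with $\tau$ real. Replacing $h$ by $\bar h$ if necessary, assume $\tau\le\lambda/2<1$.

In a unitary frame, $h_{\bar jj}-(r^2)_jh_{\bar j}=-\tau h$. Apply $\nabla_{\bar k}$, and use $\mathrm{Ric}=0$ and $(r^2)_{j\bar k}=\delta_{jk}$, to get

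$$(e^{-r^2}h_{\bar j\bar k})_j=(1-\tau)e^{-r^2}h_{\bar k}.$$

Pair this with $\bar\partial h$ and integrate by parts. By homogeneity there is no boundary term at the apex, so

$$-\int|h_{\bar j\bar k}|^2e^{-r^2}=(1-\tau)\int|\bar\partial h|^2e^{-r^2}.$$

Hence $h$ is holomorphic. By normality it is, near $0$, the restriction of a holomorphic function on $V_q$. By homogeneity it agrees on $W_q$ with the part of weighted degree $\lambda$ of the Taylor series. Finally, $\lambda\ne\alpha$ by the choice of $\alpha$. ∎

## 5. An estimate independent of $R$

Choose real parts $h_1,\dots,h_p$ of homogeneous polynomials, of degrees $\lambda_j<\alpha$, whose restrictions to $\mathcal C^\circ$ form a basis of the space of functions in Lemma 5. Let $H$ be their real span. It is a dilation-invariant space of pluriharmonic functions on $V$.

There is $s_0\geq 1$ such that

$$c\sum_j|e_j|s^{\lambda_j}\le\sup_{B_s}\Big|\sum_je_jh_j\Big|\le C\sum_j|e_j|s^{\lambda_j}\qquad(s\ge s_0,\ e_j\in\mathbb R). \tag{5}$$

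The upper bound holds because the sets $s^{-1}\cdot B_s$ are uniformly bounded. For the lower bound, choose $p$ points of $\mathcal C^\circ\cap\{r<1\}$ at which the matrix of values of the $h_j$ is invertible, and evaluate at their images under $\Psi_s$.

**Proposition 6.** *For all large $R$ there is $h_R\in H$ such that $|u_R-h_R-\phi|\le C\phi^{\alpha/2}$ on $B_R$.*

*Proof.* For $s_0\le t\le R$ put

$$E(t)=\min_{h\in H}\ \sup_{B_t}|u_R-h-\phi|,$$

and let $h^t$ be a minimizer. The function $E$ is nondecreasing. By Lemma 3(a), $E(R)\le CR^{2-\delta}\le R^\alpha$.

Let $s=s(R)$ be the least number in $[s_0,R]$ such that $E(t)\le t^\alpha$ for all $t\in[s,R]$. By monotonicity of $E$, this number exists, and $E(s)=s^\alpha$ if $s>s_0$. Put $h_R=h^s$. We first show that

$$\sup_{B_t}|u_R-h_R-\phi|\le Ct^\alpha\qquad(s\le t\le R). \tag{6}$$

If $s\le t'\le t''\le\min(2t',R)$, then $|h^{t'}-h^{t''}|\le5(t')^\alpha$ on $B_{t'}$. By (5), their $j$-th coefficients differ by at most $C(t')^{\alpha-\lambda_j}$. Sum this along the scales $t,t/2,t/4,\dots$ down to $s$. Since $\lambda_j<\alpha$, the $j$-th coefficients of $h^t$ and $h^s$ differ by at most $Ct^{\alpha-\lambda_j}$. This gives (6).

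Since $\inf\phi>0$, it remains to prove that $s(R)$ is bounded. Suppose that $s\to\infty$ along a sequence of values of $R$. Then $s^\alpha=E(s)\le CR^{2-\delta}$, and $\alpha>2-\delta$ gives $R/s\to\infty$.

By (6) and Lemma 4, a subsequence of $s^{-\alpha}(u_R-h_R-\phi)\circ\Psi_s$ converges to a harmonic function on $\mathcal C^\circ$ bounded by $C(1+r)^\alpha$. By Lemma 5, the limit is the restriction of some $h\in H$. The solutions

$$\tilde u=u_R-h_R-s^\alpha h(s^{-1}\cdot\,)$$

therefore satisfy $|\tilde u-\phi|\le Cs^\alpha$ on $B_{2s}$, and $|\tilde u-\phi|=o(s^\alpha)$ on $B_{2s}^\gamma$ for each fixed $\gamma$. Lemma 3(b) gives

$$s^\alpha=E(s)\le\sup_{B_s}|\tilde u-\phi|\le\big(C\gamma^\kappa+o(1)\big)s^\alpha .$$

For small $\gamma$ this is a contradiction. ∎

## 6. A complete limit

**Lemma 7.** *If $v$ is a positive solution, then $|\partial v|_v^2/v\le m+1$ at every interior local maximum of this ratio.*

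*Proof.* Put $G=|\partial v|_v^2$ and work in a unitary frame of $\omega_v$. Since $v_{j\bar k}=\delta_{jk}$ and $\mathrm{Ric}=0$,

$$G_k=v_{jk}v_{\bar j}+v_k,\qquad \Delta_vG=\sum|v_{jk}|^2+m .$$

Suppose that $G/v$ has a local maximum $\Lambda>0$. Then $G-\Lambda v$ has a local maximum at the same point. There $v_{jk}v_{\bar j}=(\Lambda-1)v_k$ and $\partial v\ne0$, so $\sum|v_{jk}|^2\ge(\Lambda-1)^2$. Hence

$$0\ge\Delta_v(G-\Lambda v)\ge(\Lambda-1)^2-m(\Lambda-1),$$

which gives $\Lambda\le m+1$. ∎

We apply the lemma twice. Gradients and distances refer to the metric $g_R$ of $u_R$.

**First application.** Near $\partial B_R$ write $u_R-R^2=\lambda(\phi-R^2)$ with $\lambda$ smooth. By (4), $0\le\lambda\le A_0$ on $\partial B_R$. On this boundary,

$$\partial u_R\wedge\bar\partial u_R\wedge\omega_{u_R}^{m-1}=\lambda^{m+1}\,\partial\phi\wedge\bar\partial\phi\wedge\omega_\phi^{m-1}.$$

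Dividing by $\mu$ gives $|\partial u_R|^2_{u_R}=\lambda^{m+1}e^f|\partial\phi|_\phi^2\le CR^2$ there. By Lemma 3(a), the solution $u_R+R^2$ lies between $R^2/2$ and $2R^2$. So Lemma 7 gives $|\nabla u_R|\le CR$ on all of $B_R$.

We have $u_R\le R^2/2$ on $B_{R/2}$ and $u_R=R^2$ on $\partial B_R$. These two sets are therefore at distance at least $cR$. The function $h_R$ is pluriharmonic, hence $g_R$-harmonic, and $|h_R|\le CR^2$ on $B_R$ by Lemma 3(a) and Proposition 6. By (T3), $|\nabla h_R|\le CR$ on $B_{R/2}$.

**Second application.** By Proposition 6 there is a constant $C_2$, independent of $R$, such that $v_R=u_R-h_R+C_2$ satisfies $\phi/2\le v_R\le C\phi$. We have just shown that $|\nabla v_R|^2\le Cv_R$ on $\{\phi=R^2/4\}$. Lemma 7 now gives

$$|\nabla\sqrt{v_R}|\le C\quad\text{on }B_{R/2}. \tag{7}$$

**The limit.** Fix $s$. By (7), for all large $R$ the unit $g_R$-balls centered in $B_s$ lie in a compact set independent of $R$. Apply (T3) on these balls to the coordinate functions of $V$. This bounds $g_R$ from below on $B_s$ by a fixed multiple of the Euclidean metric. The equation $\omega_{v_R}^m=\mu$ then bounds $g_R$ from above.

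By (T2b), a subsequence of $v_R$ converges in $C^\infty_{\rm loc}(X)$ to a solution $u$ on $X$. Writing $g$ for its metric, we have

$$|u-\phi|\le C\phi^{\alpha/2},\qquad u\ge\phi/2,\qquad |\nabla\sqrt u|_g\le C . \tag{8}$$

The function $\sqrt u$ is proper and Lipschitz. So **$g$ is a complete Calabi–Yau metric.**

## 7. Volume growth and the tangent cone

First, $X$ is connected. The connected components of each fiber $\{P_q=Q_q(z)\}$ are affine varieties of positive dimension, hence unbounded. So for large $s$, any given point of $X$ can be joined to one with the same $z$ and with all $\rho_q=s$. For large $s$, that point lies in the image under $\Psi_s$ of the connected set $\{|z|\le1,\ \frac12\le r_q\le2\text{ for all }q\}$.

Put $g_s=s^{-2}g$, with distance $\operatorname{dist}_s$. By (8) and Lemma 4, $\Psi_s^*g_s\to g_{\mathcal C}$ smoothly on compact subsets of $\mathcal C^\circ$. Since the links are connected, $\mathcal C$ is the metric completion of $\mathcal C^\circ$. Hence

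$$\limsup_{s\to\infty}\operatorname{dist}_s(\Psi_sx,\Psi_sy)\le\operatorname{dist}_{\mathcal C}(x,y), \tag{9}$$

locally uniformly in $x,y\in\mathcal C^\circ$. Also, by (8), the $g_s$-ball of radius $L\ge1$ about $o$ lies in $B_{CLs}$.

**Step 1: volume growth and the base point.** Fix $x\in\mathcal C^\circ$. For $t>0$ we have $\Psi_{ts}(x)=\Psi_s(x')$, where $x'\to t\cdot x$ as $s\to\infty$, locally uniformly in $t$. So (9) gives $\operatorname{dist}_g(\Psi_sx,\Psi_{ts}x)\le Cs$ for $1\le t\le2$ and large $s$. Summing over dyadic scales,

$$\operatorname{dist}_g(o,\Psi_sx)\le Cs .$$

By smooth convergence, the $g$-ball of radius $s$ about $\Psi_sx$ has volume at least $cs^{2m}$. Thus **$g$ has maximal volume growth.** By Bishop–Gromov, every $g$-ball of any radius $t$ has volume at least $ct^{2m}$.

The same distance bound, used at scale $ts$, gives

$$\limsup_{s\to\infty}\operatorname{dist}_s\big(o,\Psi_s(t\cdot x)\big)\le Ct\qquad\text{for every }t>0. \tag{10}$$

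**Step 2: the regular part is almost dense.** The psh functions $s^{-2}\phi(s\,\cdot)$ are locally uniformly bounded on $V$. The varieties $X_s$ have a fixed degree, and hence locally uniformly bounded Euclidean volume. The Chern–Levine–Nirenberg inequality [D, Chapter III, §3] therefore gives $\int_{B_s}\omega_\phi^m\le Cs^{2m}$.

By Lemma 2(a) and (3),

$$c\int_{B_s}T\,\omega_\phi^m\le\int_X(1-\chi_s)\,\Delta_\phi b\ \omega_\phi^m=-\int_Xb\,\Delta_\phi\chi_s\ \omega_\phi^m\le Cs^{2m-\kappa}.$$

Since $f$ is bounded and $T\ge(\gamma s)^{-\kappa}$ on $B_s\setminus B_s^\gamma$, we obtain

$$\mu(B_s\setminus B_s^\gamma)\le C\gamma^\kappa s^{2m}.$$

Fix $L$ and $\eta>0$. By the lower volume bound of Step 1, if $\gamma$ is small then no $g_s$-ball of radius $\eta$ fits inside $B_{Ls}\setminus B_{Ls}^\gamma$. Since $L$ is arbitrary, each $g_s$-ball of fixed radius about $o$ lies within distance $\eta$ of $\Psi_s(K)$, for some compact $K\subset\mathcal C^\circ$ and all large $s$.

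**Step 3: there are no shortcuts.** Let $D_1,D_2\Subset\mathcal C^\circ$ be small balls about points $x$ and $y$. For large $s$, the sets $\Psi_s(D_i)$ have $g_s$-volumes bounded above and below, and lie at bounded $g_s$-distance from $o$. So the minimal geodesics between them lie in $B_{Ls}$ for a fixed $L$. Put

$$K=\{r\le2L,\ \min_{q\geq 1} r_q\ge\gamma\},\qquad S=K\cap\{\min_{q\geq 1} r_q\le2\gamma\},$$

with $\gamma$ so small that $D_1,D_2\subset K\setminus S$. Since $m_q\ge2$, we have $\operatorname{vol}S\le C\gamma^4$.

By (T4), for large $s$ some minimal geodesic from $\Psi_s(D_1)$ to $\Psi_s(D_2)$ has $g_s$-length at most $C\gamma^4$ inside $\Psi_s(S)$. Here $C$ depends on $D_1,D_2$ but not on $\gamma$. To leave $\Psi_s(K)$, this geodesic would have to cross $\Psi_s(S)$, which takes length at least $\gamma/2$. For small $\gamma$ it therefore stays in $\Psi_s(K)$, and so its length is at least $\operatorname{dist}_{\mathcal C}(D_1,D_2)-o(1)$.

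Shrinking $D_1,D_2$ and using (9), we conclude that

$$\operatorname{dist}_s(\Psi_sx,\Psi_sy)\longrightarrow\operatorname{dist}_{\mathcal C}(x,y),$$

uniformly on compact subsets of $\mathcal C^\circ$.

Thus the maps $\Psi_s$ are almost isometries on compact subsets of $\mathcal C^\circ$, which is dense in $\mathcal C$. By Step 2 their images are almost dense in balls about $o$, and by (10) the point $o$ corresponds to the apex. Hence $(X,s^{-2}g,o)\to(\mathcal C,g_{\mathcal C},0)$ in the pointed Gromov–Hausdorff sense. This proves the Theorem. ∎
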